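\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{Nonlinear Fokker--Planck equations with time-dependent coefficients:
a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A fixed point argument around the heat equation is used to give a
short proof of the theorem of Barbu and R\"ockner on strong solutions in
$H^{-1}(\R^d)$ to
\[
u_t-\Delta(a(t,x,u)u)+\dv(b(t,x,u)u)=0,\qquad u(0)=u_0 .
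\]
One contraction gives existence, uniqueness and regularity. Composed with a
truncation, it also gives a comparison principle, which leads to positivity,
conservation of mass, $L^1$-contraction and the $L^\infty$ bound. The proof
uses no theory of accretive or monotone operators, no time discretization and
no compact embedding. The coefficients need only be measurable in time, and
$u_0$ may be any function in $L^2(\R^d)$.
\end{abstract}

\section{The problem}\label{s1}

Let $d\ge1$ and $0<T<\infty$. This note concerns the Cauchy problem
\begin{equation}\label{FP}
\begin{aligned}
&u_t-\Delta\beta(t,x,u)+\dv b^*(t,x,u)=0\quad\text{in }Q=(0,T)\times\R^d,\\
&u(0,\cdot)=u_0,
\end{aligned}
\end{equation}
where
\[
\beta(t,x,r)=a(t,x,r)r\in\R,\qquad b^*(t,x,r)=b(t,x,r)r\in\R^d
\]
are measurable in $(t,x)$. Note that both vanish at $r=0$. Our hypotheses are
that, for some constants $0<\nu\le L$ and $K>0$, and for all $t\in[0,T]$,
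$x,\bar x\in\R^d$ and $r,\bar r\in\R$,
\begin{itemize}
\item[(A1)] $\nu|r-\bar r|^2\le(\beta(t,x,r)-\beta(t,x,\bar r))(r-\bar r)
\le L|r-\bar r|^2$, and\\[1mm]
$|\beta(t,x,r)-\beta(t,\bar x,r)|\le K|r|\,|x-\bar x|$;
\item[(A2)] $|b^*(t,x,r)-b^*(t,x,\bar r)|\le K|r-\bar r|$.
\end{itemize}
They are weaker than Hypotheses (H1), (H2) of Barbu and R\"ockner \cite{BR};
see Remark~\ref{r:compare}.

Equation \eqref{FP} governs the time marginal densities of the McKean--Vlasov
equation
\begin{equation}\label{MV}
\begin{aligned}
&dX(t)=b\big(t,X(t),u(t,X(t))\big)dt
+\sqrt{2a\big(t,X(t),u(t,X(t))\big)}\,dB(t),\\
&\mathrm{Law}(X(t))=u(t,x)dx,
\end{aligned}
\end{equation}
where $B$ is a Brownian motion in $\R^d$. To pass from \eqref{FP} to
\eqref{MV}, one needs to know that $u(t)$ remains a probability density and
depends weakly continuously on $t$.

Autonomous equations of this kind are treated by nonlinear semigroups in $L^1$;
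see \cite{BR20,BRbook}. The time-dependent problem was solved in \cite{BR} (see
also \cite[pp.~123--145]{BRbook}), which is the only work on that case listed in
the recent paper \cite{BLR}. The proof in \cite{BR} adds a term $\eps\beta(u)$
to the equation and checks the hypotheses of the Crandall--Pazy theorem
\cite{CP} in $H^{-1}$. It then derives two energy estimates and lets $\eps\to0$
by the Aubin--Lions theorem. The $L^1$-contraction and the $L^\infty$ bound are
obtained on the implicit Euler scheme and carried through both limits.

Here we write the equation as
\begin{equation}\label{split}
u_t-L\Delta u=-\Delta g(t,x,u)-\dv b^*(t,x,u),\qquad
g(t,x,r)=Lr-\beta(t,x,r).
\end{equation}
The function $g$ is Lipschitz in $r$ with constant $L-\nu$, while
$\Delta(\partial_t-L\Delta)^{-1}$ has norm at most $1/L$ in $L^2(Q)$. So
\eqref{split} is a fixed point problem $u=\Phi(u)$ for a contraction $\Phi$. To
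prove that $u$ lies below a barrier $\psi$, we solve $y=\Phi(\min(y,\psi))$
instead. Above the barrier this is a linear heat equation, and one test
function shows that $y\le\psi$. Hence $y=u$.

The separate ingredients are known. Perturbing a constant coefficient operator
with a sharp $L^2$ constant is the method of Cordes and Campanato \cite{Ca}.
For linear equations $u_t=\Delta(\mu(t,x)u)$ it underlies the duality estimates
of Ca\~nizo, Desvillettes and Fellner \cite{CDF}. In numerical analysis,
iterations of this type are called $L$-schemes \cite{PRK}. The closest work we
know is that of Javed, Mitra and Pop \cite{JMP}, whose space-time $L$-scheme
solves a heat equation at each step and converges linearly in $L^2$ for
nondegenerate problems. Truncation at a barrier comes from the method of upper
and lower solutions \cite{DH}. The passage from order preservation and
conservation of mass to $L^1$-contraction is due to Crandall and Tartar
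\cite{CT}. Our contribution is to put the truncation inside the contraction, so
that the whole theorem of \cite{BR} follows from one construction.

\bigskip\noindent{\bf Notation.} We write $L^p$ and $H^k$ for the usual spaces
on $\R^d$, $|\cdot|_p$ for the norm of $L^p$, and $\langle\cdot,\cdot\rangle$
for the pairing of $H^{-1}$ with $H^1$. The operators $\nabla,\dv,\Delta$ act on
$x$ in the sense of distributions, and $\int$ without limits means
$\int_{\R^d}dx$. We set $r\wedge s=\min(r,s)$ and $r^+=\max(r,0)$. The function
$\beta(t,x,v(t,x))$ is abbreviated to $\beta(v)$, and likewise for $g$ and
$b^*$. Let
\[
V=L^2(0,T;H^1),\qquad W=V\cap W^{1,2}([0,T];H^{-1}).
\]
On $L^2(Q)$ we use the equivalent norm
\[
\|v\|^2=\int_0^Te^{-2\lambda t}|v(t)|_2^2\,dt,\qquad \lambda=LK^2/\nu^2 .
\]
Two textbook facts will be needed.
\begin{itemize}
\item[(S1)] If $f\in H^1_{\rm loc}$, then $f^+\in H^1_{\rm loc}$,
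$\nabla f^+=1_{\{f>0\}}\nabla f$, and $\nabla f=0$ a.e.\ on $\{f=0\}$
\cite[Lemmas 7.6, 7.7]{GT}.
\item[(S2)] $W$ embeds continuously in $C([0,T];L^2)$, and $C^1([0,T];H^1)$ is
dense in $W$ \cite[Chapter 1, Theorems 2.1, 3.1]{LM}.
\end{itemize}
They give the usual chain rule: for $z\in W$, a constant $c\ge0$ and
$t\in[0,T]$,
\begin{equation}\label{chain}
|(z(t)-c)^+|_2^2=|(z(0)-c)^+|_2^2+2\int_0^t\langle z_s,(z-c)^+\rangle\,ds .
\end{equation}
Indeed, this is clear for $z\in C^1([0,T];H^1)$. If $z_n\to z$ in $W$, then
$(z_n-c)^+\to(z-c)^+$ in $C([0,T];L^2)$, and also weakly in $V$, since the
sequence is bounded there.

Section \ref{s2} contains the statements and Section \ref{s3} the proofs.

\section{The main existence result}\label{s2}

\begin{theorem}\label{t:main}
Assume {\rm(A1), (A2)}. For every $u_0\in L^2$, problem \eqref{FP} has exactly
one strong solution $u$, and
\begin{equation}\label{reg}
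u\in C([0,T];L^2)\cap W^{1,2}([0,T];H^{-1}),\qquad
u,\ \beta(u)\in L^2(0,T;H^1).
\end{equation}
Let $\bar u$ be the solution with initial datum $\bar u_0\in L^2$. The
following hold for every $t\in[0,T]$.
\begin{itemize}
\item[\rm(i)] If $u_0\le\bar u_0$, then $u(t)\le\bar u(t)$ a.e. In particular,
nonnegative data give nonnegative solutions.
\item[\rm(ii)] If $u_0-\bar u_0\in L^1$, then
$|u(t)-\bar u(t)|_1\le|u_0-\bar u_0|_1$.
\item[\rm(iii)] If $u_0\in L^1\cap L^2$, then $u\in C([0,T];L^1)$,
$|u(t)|_1\le|u_0|_1$ and $\int u(t)=\int u_0$.
\item[\rm(iv)] If $u_0\in L^2\cap L^\infty$ and
\begin{equation}\label{Lambda}
\Lambda:=\sup_{s\in[0,T],\,r\in\R}
\big|\Delta\beta(s,\cdot,r)-\dv b^*(s,\cdot,r)\big|_\infty<\infty,
\end{equation}
then $|u(t)|_\infty\le|u_0|_\infty+\Lambda t$.
\end{itemize}
\end{theorem}

A \emph{strong solution} is a function $u\in W$ with $u(0)=u_0$ that satisfies
the equation in $H^{-1}$ for a.e.\ $t$. This makes sense because $u\in V$
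implies $\beta(u)\in V$; see \eqref{gradg} below.

\begin{remark}\label{r:compare}
Theorem \ref{t:main} contains \cite[Theorem 2.1]{BR}. Hypotheses (H1), (H2)
there include that $\beta$ is $C^1$, that $\beta_r\ge\nu$, that $\beta_r$, $b$
and $rb_r$ are bounded, and that $|\nabla_x\beta|\le h(x)|r|$ with
$h\in L^2\cap L^\infty$. So (A1), (A2) hold with $L=\sup\beta_r$ and
$K=1+|h|_\infty+\sup|b+rb_r|$. The weak continuity asserted in \cite{BR}, that
is, the continuity of $t\mapsto\int u(t)\varphi$ for $\varphi\in C_b(\R^d)$,
follows from (iii). We do not need regularity in $t$, the condition $h\in L^2$,
the condition $\beta(0,\cdot,u_0)\in H^1$, or the extra hypothesis on $b^*$
under which (ii) is proved in \cite{BR}.

Three points in the arXiv text of \cite{BR} have to be read as its proof
indicates. First, (H1) calls $\beta$ bounded, which is incompatible with
$\beta_r\ge\nu$; what is used is the boundedness of $a$. Second, the term
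$\|u\|_\infty$ on the right of the $L^\infty$ bound stands for $|u_0|_\infty$.
Third, in the constant $\Lambda(b,\beta)=\sup(|b_xr|+|\Delta\beta|)$, the
quantity $|b_x|$ serves as a bound for $|\dv_xb|$. Thus
$\Lambda\le\Lambda(b,\beta)$, and (iv) gives the bound of \cite{BR}.
\end{remark}

The probabilistic application in \cite{BR} carries over.

\begin{corollary}\label{c:MV}
Assume {\rm(A1), (A2)}, and let $a\ge0$ and $b$ be bounded Borel functions. For
every probability density $u_0$ there is a distributional solution
$u\in C([0,T];L^1)$ to \eqref{FP} whose values are probability densities, and
\eqref{MV} has a probabilistically weak solution with these time marginals.
\end{corollary}

Theorem \ref{t:main} will be deduced from the solvability of a truncated
equation.

\begin{proposition}\label{p:trunc}
Assume {\rm(A1), (A2)} and let $u_0\in L^2$. Let $\psi$ be an element of $V$,
or a positive continuous function of $t\in[0,T]$ alone, or the constant
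$+\infty$. Then there is exactly one $y\in W$ such that
\begin{equation}\label{trunc}
y_t-\Delta\beta(y\wedge\psi)+\dv b^*(y\wedge\psi)=L\Delta(y-\psi)^+,
\qquad y(0)=u_0 .
\end{equation}
\end{proposition}

\section{Proofs}\label{s3}

We begin with the heat equation.

\begin{lemma}\label{l:heat}
For $u_0\in L^2$ and $F\in L^2(Q;\R^d)$, the problem
$y_t-L\Delta y=\dv F$, $y(0)=u_0$, has exactly one solution $y\in W$, and
\begin{equation}\label{heat1}
L\|\nabla y\|\le\sqrt L\,|u_0|_2+\|F\| .
\end{equation}
If $u_0=0$ and $F=\nabla f+G$ with $f\in V$ and $G\in L^2(Q;\R^d)$, then
\begin{equation}\label{heat2}
\|y\|\le\frac{\|f\|}{L}+\frac{\|G\|}{2\sqrt{\lambda L}} .
\end{equation}
\end{lemma}

\begin{proof}
After a Fourier transform in $x$, the problem is equivalent to
\[
\hat y(t,\xi)=e^{-L|\xi|^2t}\hat u_0(\xi)
+\int_0^te^{-L|\xi|^2(t-s)}\,i\xi\cdot\hat F(s,\xi)\,ds .
\]
Fix $\xi$, put $p=\lambda+L|\xi|^2$, and let $N$ be the norm of
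$L^2((0,T),e^{-2\lambda t}dt)$. When the formula is multiplied by
$e^{-\lambda t}$, its last term becomes a convolution with $e^{-pt}$, which has
integral $1/p$ over $(0,\infty)$. By Young's inequality,
\[
N(\hat y(\cdot,\xi))\le\frac{|\hat u_0(\xi)|}{\sqrt{2p}}
+\frac{N(\xi\cdot\hat F(\cdot,\xi))}{p}.
\]
Now use $p\ge L|\xi|^2$ and $p\ge2\sqrt{\lambda L}\,|\xi|$, and take norms in
$L^2(d\xi)$. Plancherel's theorem gives \eqref{heat1} and, since
$\xi\cdot\hat F=i|\xi|^2\hat f+\xi\cdot\hat G$, also \eqref{heat2}. As
$p\ge\lambda$ too, we get $y\in V$. The equation then shows that $y\in W$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:trunc}]
By (A1), the function $g=Lr-\beta$ satisfies $g(t,x,0)=0$ and
\[
|g(t,x,r)-g(t,\bar x,\bar r)|\le(L-\nu)|r-\bar r|+K|r|\,|x-\bar x| .
\]
Taking difference quotients in each coordinate of $x$, we see that for $v\in V$
\begin{equation}\label{gradg}
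g(v),\ \beta(v)\in V,\qquad
\|\nabla g(v)\|\le(L-\nu)\|\nabla v\|+\sqrt d\,K\|v\| .
\end{equation}
For $v\in V$, let $\Phi(v)\in W$ be the solution given by Lemma \ref{l:heat}
with initial datum $u_0$ and $F=-\nabla g(v)-b^*(v)$. Put $q=1-\nu/(2L)<1$. By
\eqref{heat2} and the choice of $\lambda$,
\begin{equation}\label{contr}
\|\Phi(v)-\Phi(\bar v)\|
\le\Big(\frac{L-\nu}{L}+\frac{K}{2\sqrt{\lambda L}}\Big)\|v-\bar v\|
=q\|v-\bar v\|,\qquad v,\bar v\in V.
\end{equation}
By \eqref{heat1} and \eqref{gradg}, with $C=C(d,K,L)$,
\begin{equation}\label{bound}
\|\nabla\Phi(v)\|\le q\|\nabla v\|+C(|u_0|_2+\|v\|),\qquad v\in V.
\end{equation}

Since $y-y\wedge\psi=(y-\psi)^+$, problem \eqref{trunc} says exactly that
$y=\Phi(y\wedge\psi)$. The map $v\mapsto v\wedge\psi$ does not increase
distances in $L^2(Q)$. By (S1), it sends $V$ to $V$, and
$\|\nabla(v\wedge\psi)\|\le\|\nabla v\|+\|\nabla\psi\|$, where $\nabla\psi=0$
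if $\psi$ does not depend on $x$. Uniqueness therefore follows from
\eqref{contr}.

For existence, let $v_0=0$ and $v_{n+1}=\Phi(v_n\wedge\psi)$. By \eqref{contr},
$v_n$ converges in $L^2(Q)$ to some $y$. In particular $\|v_n\wedge\psi\|$ is
bounded, so \eqref{bound} gives
\[
\|\nabla v_{n+1}\|\le q\|\nabla v_n\|+C'
\]
with $C'$ independent of $n$. Hence $(v_n)$ is bounded in $V$, and $y\in V$.
Applying \eqref{contr} once more, we get
$\Phi(y\wedge\psi)=\lim_n\Phi(v_n\wedge\psi)=y$. In particular, $y\in W$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
For $\psi=+\infty$, problem \eqref{trunc} is \eqref{FP}. This proves existence
and uniqueness, and \eqref{reg} follows from (S2) and \eqref{gradg}. Note that
the solution with initial datum $0$ is $0$.

\medskip\noindent\emph{Step 1: comparison.}
Write $J(v)=\nabla\beta(v)-b^*(v)$, so that the equation in \eqref{FP} reads
$u_t=\dv J(u)$. Let $\psi$ be of one of the first two kinds in Proposition
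\ref{p:trunc}. In both cases $\beta(\psi)\in H^1_{\rm loc}$ for a.e.\ $t$, so
$J(\psi)$ is defined. Let $y$ solve \eqref{trunc} and put $w=(y-\psi)^+\in V$.
Then
\[
y_t=\dv\big(J(y\wedge\psi)+L\nabla w\big).
\]
On $\{y>\psi\}$ we have $\beta(y\wedge\psi)=\beta(\psi)$ and
$b^*(y\wedge\psi)=b^*(\psi)$. By (S1), $J(y\wedge\psi)=J(\psi)$ a.e.\ on this
set, and $\nabla w=0$ a.e.\ outside it. Testing with $w$ therefore gives
\begin{equation}\label{key}
\langle y_t,w\rangle\le-\int J(\psi)\cdot\nabla w\qquad\text{for a.e. }t.
\end{equation}
If we can show that $w=0$, then $y$ solves \eqref{FP}, and so $u=y\le\psi$ by
uniqueness.

Suppose that $u_0\le\bar u_0$, and take $\psi=\bar u$. The right side of
\eqref{key} equals $\langle\bar u_t,w\rangle$. So \eqref{chain}, with
$z=y-\bar u$ and $c=0$, gives $w=0$. This proves (i).

\medskip\noindent\emph{Step 2: the $L^\infty$ bound.}
Under the assumptions of (iv), take $\psi(t)=\kappa+\Lambda t$ with
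$\kappa>|u_0|_\infty$. For each $t$, the field $J(\psi)$ is bounded by (A1),
(A2), and $|\dv J(\psi)|_\infty\le\Lambda$ by \eqref{Lambda}. For a.e.\ $t$,
the function $w(t)\in H^1$ vanishes outside the set $\{y(t)>\kappa\}$, which
has finite measure. So $w(t)\in W^{1,1}(\R^d)$. As $C_0^\infty(\R^d)$ is dense
in that space, we may integrate by parts in \eqref{key} and obtain
$\langle y_t,w\rangle\le\Lambda\int w$.

Put $z=y/\psi\in W$. Then $(z-1)^+=w/\psi$, and $z>1$ wherever $w>0$. Hence
\[
\langle z_t,(z-1)^+\rangle
=\psi^{-2}\Big(\langle y_t,w\rangle-\Lambda\int zw\Big)\le0 .
\]
Since $z(0)\le1$, formula \eqref{chain} with $c=1$ gives $w=0$. Thus
$u(t)\le\kappa+\Lambda t$. The function $-u$ solves \eqref{FP} with datum
$-u_0$ and coefficients $-\beta(t,x,-r)$ and $-b^*(t,x,-r)$, which satisfy the
same hypotheses. So $-u(t)\le\kappa+\Lambda t$ as well. Letting
$\kappa\downarrow|u_0|_\infty$ proves (iv).

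\medskip\noindent\emph{Step 3: conservation of mass.}
We claim that, if $u_0\le\bar u_0$, then
\begin{equation}\label{mass}
\int(\bar u(t)-u(t))=\int(\bar u_0-u_0)\in[0,\infty],\qquad t\in[0,T].
\end{equation}
For $0<\eps\le1$, the function $\rho_\eps(x)=\exp(-\eps\sqrt{1+|x|^2})$ lies in
$H^2$ and satisfies $|\nabla\rho_\eps|\le\eps\rho_\eps$ and
$|\Delta\rho_\eps|\le d\,\eps\rho_\eps$. The function
$m_\eps(t)=\int(\bar u(t)-u(t))\rho_\eps$ is absolutely continuous, and
\[
m_\eps'=\int(\beta(\bar u)-\beta(u))\Delta\rho_\eps
+\int(b^*(\bar u)-b^*(u))\cdot\nabla\rho_\eps .
\]
By (i), $\bar u-u\ge0$, so $|m_\eps'|\le\eps M m_\eps$ with $M=dL+K$. Hence
\[
e^{-\eps Mt}m_\eps(0)\le m_\eps(t)\le e^{\eps Mt}m_\eps(0).
\]
As $\eps\downarrow0$, monotone convergence gives \eqref{mass}.

\medskip\noindent\emph{Step 4: the $L^1$ statements.}
For arbitrary $u_0,\bar u_0\in L^2$, let $U$ be the solution with initial datum
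$\max(u_0,\bar u_0)$. By (i), $U\ge u$ and $U\ge\bar u$, so that
$|u-\bar u|\le(U-u)+(U-\bar u)$. By \eqref{mass}, the integral of the right
side is at all times equal to $|u_0-\bar u_0|_1$. This proves (ii).

Now let $u_0\in L^1\cap L^2$ and $\bar u_0=0$. Then (ii) gives
$|u(t)|_1\le|u_0|_1$. Let $f$ be either $U$ or $U-u$. Then $f\ge0$,
$f\in C([0,T];L^2)$, and $\int f(t)$ is finite and constant by \eqref{mass}.
Therefore
\[
|f(s)-f(t)|_1=2\int(f(t)-f(s))^+\longrightarrow0\qquad\text{as }s\to t,
\]
because the integrand is dominated by $f(t)$ and tends to $0$ in measure. So
$u=U-(U-u)$ belongs to $C([0,T];L^1)$ and has constant integral. This proves
(iii).
\end{proof}

\begin{remark}
If one subtracts the equations for $u$ and $\bar u$ and tests with a function
of $u-\bar u$, one meets the term
$(\beta_r(u)-\beta_r(\bar u))\nabla\bar u$. The hypotheses give no modulus of
continuity for $\beta_r$ with which to control it. The usual remedies are to
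work on a time-discrete scheme, as in \cite{BR}, or to double the time
variable, as in \cite{Ot}. In \eqref{key} this term does not arise, since the
nonlinearity is evaluated at the barrier itself wherever the test function is
nonzero.
\end{remark}

\begin{proof}[\bf Proof of Corollary \ref{c:MV}]
Approximate $u_0$ in $L^1$ by probability densities in $L^2$. By (i)--(iii),
the corresponding solutions are probability densities at each time and converge
in $C([0,T];L^1)$. Their limit $u$ solves \eqref{FP} in the sense of
distributions, because $\beta$ and $b^*$ are Lipschitz in $r$.

As in \cite[Section 2]{BR20}, we now use the superposition principle
\cite[Theorem 2.5]{Tr}. Let $\bar a\ge0$ and $\bar b$ be bounded Borel
functions of $(t,x)$. The principle states that every weakly continuous curve
of probability measures solving
$\partial_t\mu=\Delta(\bar a\mu)-\dv(\bar b\mu)$ is the curve of time marginals
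of a weak solution to $dX=\bar b(t,X)dt+\sqrt{2\bar a(t,X)}\,dB$. It remains to
take $\mu_t=u(t,x)dx$, $\bar a=a(t,x,u)$ and $\bar b=b(t,x,u)$, with a Borel
version of $u$.
\end{proof}

\end{document}
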